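# The elementary theory of the free 0-generated GLP-algebra is decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pakhomov proved that the free 0-generated GLP-algebra with finitely many modalities has a decidable elementary theory. We prove the same for the algebra with all ω modalities, answering a question of Beklemishev and Visser. For modalities indexed by an arbitrary linear order, we determine the Turing degree of the theory and characterize the natural inclusions that are elementary.

## 1. Introduction

Let $\Lambda$ be a linear order. A *$\mathrm{GLP}_\Lambda$-algebra* is a Boolean algebra with operators $d_i$ ($i\in\Lambda$) satisfying
$$d_i0=0,\qquad d_i(x\vee y)=d_ix\vee d_iy,\qquad d_i(x\wedge\neg d_ix)=d_ix,$$
$$d_jx\le d_ix,\qquad d_j\neg d_ix\le\neg d_ix\qquad(i<j).$$
Let $F_\Lambda$ be the free such algebra with no generators. It is the Lindenbaum algebra of the variable-free fragment of the logic $\mathrm{GLP}_\Lambda$ of [BFJ]. Japaridze's logic GLP is $\mathrm{GLP}_\omega$. For $I\subseteq\Lambda$, let $L_I$ be the first-order language with the Boolean operations and the $d_i$ for $i\in I$.

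**Previous results.** Artemov and Beklemishev [AB] proved that $\mathrm{Th}(F_1)$ is decidable. Beklemishev and Visser [BV, Problem 33] asked whether $\mathrm{Th}(F_\omega)$ is. Pakhomov [P1] proved that $\mathrm{Th}(F_n)$ is decidable for every finite $n$. To my knowledge this has remained the best result on the problem, and it is the one quoted in [B]. For $F_\omega$ itself, Aguilera and Pakhomov [AP] showed that the equational theory is decidable (see [B, §5]). On the negative side, the subsemilattice of worms has an undecidable elementary theory [P2].

**New results.** An *$m$-block formula* is a prenex formula with at most $m$ blocks of like quantifiers.

**Theorem A.** $\mathrm{Th}(F_\omega)$ is decidable. Moreover, for all $k,m<\omega$, an $m$-block $L_k$-formula with parameters in $F_{k+m}$ holds in $F_\omega$ if and only if it holds in $F_{k+m}$.

The dependence on $m$ is optimal up to a constant factor (Proposition 12).

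For $i\in\{-\infty\}\cup\Lambda$, let $s_\Lambda(i)$ be the least element of $\Lambda\cup\{+\infty\}$ above $i$, if there is one.

**Theorem B.** Let $\Lambda$ be any linear order.

1. For each finite $I\subseteq\Lambda$, the $L_I$-theory of $F_\Lambda$ is decidable.
2. If the domain of $\Lambda$ is a computable subset of $\mathbb N$, then $\mathrm{Th}(F_\Lambda)$ is Turing equivalent to the join of the order relation, the graph of $s_\Lambda$ and the domain of $s_\Lambda$.

Thus $F_{\mathbb Z}$ and $F_{\mathbb Q}$ have decidable theories. So does $F_\alpha$ for every computable ordinal $\alpha$, presented with a computable successor function.

**Theorem C.** Let $\Lambda$ be a suborder of $\Lambda'$. The inclusion $F_\Lambda\subseteq F_{\Lambda'}$ is $L_\Lambda$-elementary if and only if the partial functions $s_\Lambda$ and $s_{\Lambda'}$ coincide on $\{-\infty\}\cup\Lambda$. In particular, for ordinals $\alpha<\beta$, the inclusion $F_\alpha\subseteq F_\beta$ is elementary exactly when $\alpha$ is a nonzero limit.

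**Method and credit.** Pakhomov obtains $F_{n+1}$ from $F_n$ by an operation $E$ that adds a lowest modality, and he reduces $\mathrm{Th}(E(A))$ to $\mathrm{Th}(A)$. Since $F_\omega\cong E(F_\omega)$, this recursion does not terminate for $F_\omega$. The main new step is Lemma 7: when the new operator is omitted from the language, applying $E$ makes two algebras agree on one more quantifier block. The recursion can therefore be cut off.

The operation $E$ and its decomposition into finite products are concrete versions of constructions in [P1]. The first half of Proposition 9 is a variant of Pakhomov's reduction, reproved in the uniform form we need. The model built from Cantor normal forms follows Ignatiev [Ig] and Icard [Ic]. Lemma 3 is the standard preservation of back-and-forth relations by finitary functors (compare [F]). The automata of §5 are those studied by Bès [Bès].

We use one external fact about GLP.

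**Fact** [B, §5]. Let $n\ge1$. If a variable-free formula $\varphi$ of $\mathrm{GLP}_n$ is not provable in $\mathrm{GLP}_n$, then $\mathrm{GLP}\vdash\langle n\rangle\top\to\langle0\rangle\neg\varphi$.

## 2. A construction of the free algebras

### Ordered algebras

An *ordered algebra* is a field $A$ of subsets of a nonempty linear order $W_A$ of *points*, with a possibly empty family of operators $d:A\to A$, such that:

- every nonempty $a\in A$ has a least point, and every point is $\min a$ for some $a\in A$;
- each operator satisfies $d\varnothing=\varnothing$ and $d(a\cup b)=da\cup db$, and $da\subseteq(\min a,\infty)$ for $a\ne\varnothing$.

Put $\min\varnothing=\infty$, and write $a\prec b$ for $\min a<\min b$. We regard $A$ as a one-sorted structure with its Boolean operations, its operators and $\prec$. In particular, embeddings respect $\prec$. Let $\mathbf 2$ be the ordered algebra with one point and no operators.

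An embedding $e$ induces a strictly increasing map $\min a\mapsto\min e(a)$ on points. This map respects membership, since for $b\ne\varnothing$ we have $\min b\in a$ iff $b\not\prec a\cap b$. A subalgebra is an ordered algebra whose points are the minima of its nonempty members. A directed union of ordered algebras is an ordered algebra on the union of the point sets.

A surjection $f$ between linear orders is *rigid* if each fibre has a least element and $w\mapsto\min f^{-1}(w)$ is increasing. Rigid surjections compose, and taking preimages under them respects $\prec$.

For $h\in W_A\cup\{\infty\}$, the *truncation* $A|h$ is obtained by restricting all sets to the points $\le h$. The operators descend to it, because $da\mathbin\triangle db\subseteq d(a\mathbin\triangle b)$. The *sum* $A_1\oplus\dots\oplus A_t$ is the product algebra, with the ordered sum of the point sets as its points. A sum of embeddings is an embedding.

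For any finite, possibly empty, tuple of points $r=(r_1,\dots,r_t)$, put
$$A[r]=A|r_1\oplus\dots\oplus A|r_t\oplus A .$$
We always set $r_{t+1}=\infty$. The canonical map $W_{A[r]}\to W_A$ is a rigid surjection. Taking preimages gives the *diagonal embedding* $A\to A[r]$.

### Adding a lowest operator

Let $W'$ be the set of nonempty finite nonincreasing sequences from $W_A$. Order it lexicographically, with proper prefixes smaller. Write its elements as Cantor normal forms $\omega^{w_1}+\dots+\omega^{w_n}$, and add them by the usual rule $\omega^v+\omega^w=\omega^w$ for $v<w$. Let $\ell:W'\to W_A$ give the last exponent.

The map $\eta\mapsto\xi+\eta$ is an $\ell$-preserving order isomorphism from $W'$ onto $(\xi,\infty)$. Each instance of this assertion involves finitely many exponents, so it follows from ordinal arithmetic below $\omega^\omega$.

A tuple $r=(r_1,\dots,r_t)$ determines *cut points* $\xi_j=\omega^{r_1}+\dots+\omega^{r_j}$. With $\xi_0$ the empty sum, these partition $W'$ into the intervals
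$$I_j=(\xi_{j-1},\xi_j]\quad(j\le t),\qquad I_{t+1}=(\xi_t,\infty).$$
We have $\ell(I_j)=\{w:w\le r_j\}$, and the first point of $I_j$ with last exponent $w$ is $\xi_{j-1}+\omega^w$. Hence the sets
$$x=\bigcup_j\,(I_j\cap\ell^{-1}a_j)\qquad(a_j\in A),$$
with the operators $dx=\bigcup_j(I_j\cap\ell^{-1}da_j)$, form a copy of $A[r]$. Call this copy $A\langle r\rangle$. Subdividing the intervals does not affect the formula for $dx$. So $A\langle r\rangle$ is a subalgebra of $A\langle r'\rangle$ whenever $r'$ has all the cut points of $r$.

Say that $r'$ *refines* $r$ if it is obtained by inserting, before each $r_j$ ($j\le t+1$), a tuple $q^j$ of points smaller than $r_j$. This preserves the old cut points. The inclusion $A\langle r\rangle\subseteq A\langle r'\rangle$ is then the sum of the diagonal embeddings
$$A|r_j\longrightarrow (A|r_j)[q^j].\tag{1}$$

Any new cut point can be introduced by refinement: write it as $\xi_{j-1}+\eta$ inside $I_j$, and insert the exponents of $\eta$ before $r_j$. So the algebras $A\langle r\rangle$ form a directed family, in which the refinements of any given $r$ are cofinal.

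Let $E^\circ(A)$ be the union of this family. It contains all rays $(\xi,\infty)$. It also contains all singletons, because $I_j\cap\ell^{-1}a=\{\xi_j\}$ when $j\le t$ and $\min a=r_j$. Thus it is an ordered algebra on $W'$. Let $E(A)$ be its expansion by the operator
$$\Diamond x=(\min x,\infty),\qquad \Diamond\varnothing=\varnothing .$$
In $E(A)$, $\Diamond$ and $\prec$ are interdefinable, since $x\prec y$ iff $x\ne0$ and $y\le\Diamond x$.

We identify $a\in A$ with $\ell^{-1}a$. Then $A$ generates $E(A)$, because
$$(\xi_j,\infty)=\Diamond\big((\xi_{j-1},\infty)\cap\ell^{-1}a\big)\quad\text{when }\min a=r_j .$$

**Lemma 1.** Every embedding $e:A\to B$ extends uniquely to an embedding $E(e):E(A)\to E(B)$.

*Proof.* The map on points acts on Cantor normal forms, preserving order and addition. The embeddings $A|h\to B|e(h)$ give embeddings $A\langle r\rangle\to B\langle e(r)\rangle$, which are compatible with subdivision. Their union sends a set with minimum $\xi$ to a set with minimum $e(\xi)$, and sends $(\xi,\infty)$ to $(e(\xi),\infty)$. So it preserves $\Diamond$. It is unique because $A$ generates $E(A)$. ∎

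For $A\subseteq B$, we identify $E(A)$ with the subalgebra of $E(B)$ generated by $A$. In particular, $E$ commutes with directed unions.

For a finite linear order $\Gamma$, define $E_\Gamma(A)$ by applying $E$ once for each $i\in\Gamma$, in decreasing order, and naming the new operator $d_i$. For finite $\Gamma\subseteq\Gamma'$, Lemma 1 and the inclusions $B\subseteq E(B)$ give a unique embedding over $A$ of $E_\Gamma(A)$ into the corresponding reduct of $E_{\Gamma'}(A)$. For arbitrary $\Gamma$, define $E_\Gamma(A)$ as the directed union over the finite suborders of $\Gamma$.

The algebra $E_\Gamma(A)$ is generated by $A$. Embeddings $A\to B$ extend to embeddings $E_\Gamma(A)\to E_\Gamma(B)$, and
$$E_{\Gamma+\Delta}(A)=E_\Gamma(E_\Delta(A)).$$
The construction commutes with forgetting operators of $A$. We write $E^\circ_\Gamma(A)$ for the reduct of $E_\Gamma(A)$ to the language of $A$. This language still includes $\prec$.

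**Lemma 2.** $E_\Lambda(\mathbf 2)$, without $\prec$, is isomorphic to $F_\Lambda$.

*Proof.* Identities true in $A$ hold in each $A[r]$, which is a product of homomorphic images of $A$. Hence they hold in $E(A)$. The operator $\Diamond$ is normal and additive. It satisfies $\Diamond(x\setminus\Diamond x)=\Diamond x$, because $x\setminus\Diamond x=\{\min x\}$ for $x\ne\varnothing$. Every old operator $d$ satisfies $dx\le\Diamond x$. It also satisfies $d\neg\Diamond x\le\neg\Diamond x$, because $\neg\Diamond x$ is a union of intervals $I_j$ for a suitable $r$. Thus $E_\Lambda(\mathbf 2)$ is a 0-generated $\mathrm{GLP}_\Lambda$-algebra.

It remains to show that an unprovable variable-free formula $\varphi$ has value different from $1$. We may pass to a finite suborder containing its indices, so assume $\Lambda=n\ge1$. In $E_\omega(\mathbf 2)$ we have $d_n1\ne0$, since this holds in the subalgebra $E_{\{n\}}(\mathbf 2)$. By the Fact, $d_0\neg\varphi\ne0$. Hence $\varphi\ne1$ in $E_\omega(\mathbf 2)$, and so in $E_n(\mathbf 2)$. ∎

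From now on $F_\Lambda$ denotes the ordered algebra $E_\Lambda(\mathbf 2)$.

### Back-and-forth relations

For finite tuples $b,c$, write $(B,b)\sim_0(C,c)$ if they satisfy the same quantifier-free formulas. Write $(B,b)\sim_{m+1}(C,c)$ if for every finite tuple $b'$ there is $c'$ with $(B,bb')\sim_m(C,cc')$, and conversely. By induction, $\sim_m$ implies agreement on $m$-block formulas.

Write $B\equiv_m C$ if the empty tuples are $\sim_m$-related. Write $B\preccurlyeq_m C$ if $B\subseteq C$ and $(B,b)\sim_m(C,b)$ for every tuple $b$ from $B$.

**Lemma 3.** If $(B,b)\sim_m(C,c)$, then $(E_\Gamma(B),t(b))\sim_m(E_\Gamma(C),t(c))$ for every tuple of terms $t$. Consequently $E_\Gamma$ preserves $\equiv_m$ and $\preccurlyeq_m$.

*Proof.* For $m=0$, apply $E_\Gamma$ to the isomorphism between the subalgebras generated by $b$ and $c$. For $m>0$, write a new tuple of $E_\Gamma(B)$ as $t'(b')$, with $b'$ in $B$. Choose $c'$ with $(B,bb')\sim_{m-1}(C,cc')$, and answer with $t'(c')$. The induction hypothesis applies. The other direction is symmetric. ∎

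## 3. Words and charts

A *base* is either $\mathbf 2$ or an algebra $E(A')$, with its new operator retained. Throughout §§3–4 we fix a base $A$. It contains all singletons and all rays $(h,\infty)$. It has a term operation $\partial$ with $\partial a=(\min a,\infty)$; for $\mathbf 2$ this is the constant $0$.

A *word* is a nonempty finite sum $P=P_1\oplus\dots\oplus P_n$ of truncations of $A$, in which every summand except possibly the last has a greatest point. The summands are its *blocks*. Each point of $P$ has a *label* in $W_A$.

The words $A[r]$ are called *full*, and they contain $A$ diagonally. If $P$ is a word, so are $P|h$ and $P[q]$. If $P$ is full, so is $P[q]$.

A *covering* $f:Q\to P$ between words is a rigid surjection on points that preserves labels and maps each block into a block. It maps each block isomorphically onto an initial segment of a block. Taking preimages gives an embedding $f^{-1}:P\to Q$.

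**Lemma 4.** Every embedding $e:P\to Q$ of full words over $A$ is induced by a covering.

*Proof.* In a word, the elements $u$ with $\partial u\le u$ and $\partial\neg u\le\neg u$ are exactly the unions of blocks. Indeed, whichever of $u,\neg u$ contains the first point of a block must contain that whole block. So the sets $e(P_a)$ partition $Q$ into unions of blocks.

Suppose $Q_i\subseteq e(P_a)$ and $P_a=A|h$. The element $(h,\infty)$ of $A$ is disjoint from $P_a$, hence from $Q_i$. So there is a label-preserving map $Q_i\to P_a$. Let $f$ be the union of these maps.

The maps $e$ and $f^{-1}$ agree on $A$ and on the blocks, which together generate $P$ as a Boolean algebra. So $e=f^{-1}$. As $P$ contains all singletons and $e$ is injective, $f$ is onto. As $e$ respects $\prec$, $f$ is rigid. ∎

**Lemma 5.** Let $f:Q\to P$ be a covering. There are a tuple $q$ of points of $P$ and an embedding $Q\to P[q]$ whose composite with $f^{-1}$ is the diagonal embedding.

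Suppose further that $P$ and $Q$ have greatest points, and that $\max Q$ is the only preimage of $\max P$. Then all entries of $q$ can be taken smaller than $\max P$.

*Proof.* We construct a covering $g:P[q]\to Q$ such that $fg$ is the canonical map. Let $Q_1,\dots,Q_n$ be the blocks of $Q$. If $f(Q_i)\subseteq P_a$, put
$$P^i=P_1\oplus\dots\oplus P_{a-1}\oplus f(Q_i).$$
By rigidity, each $P_b$ with $b<a$ is covered by the images of $Q_1,\dots,Q_{i-1}$. These images are initial segments of blocks, so one of them equals $P_b$. Define $g_i:P^i\to Q$ by sending each such $P_b$ back onto one such earlier block, and sending $f(Q_i)$ back onto $Q_i$.

Together the $g_i$ give a map $g:P^1\oplus\dots\oplus P^n\to Q$. The points first attained on $P^i$ are exactly those of $Q_i$, and they are attained in increasing order. So $g$ is a covering. On each $P^i$, the composite $fg$ is the inclusion into $P$.

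For $i<n$ we have $P^i=P|q_i$, where $q_i=f(\max Q_i)$. If $P^n=P$, take $q=(q_1,\dots,q_{n-1})$. This case applies under the further hypothesis, and then $q_i<\max P$ for all $i<n$.

Suppose $P^n\ne P$. Then $Q_n$ has a greatest point: otherwise it is all of $A$, $A$ has no greatest point, and $f(Q_n)$ is the whole last block of $P$. Put $q_n=f(\max Q_n)$ and append one more summand $P$. Extend $g$ by sending each block of this summand back onto a block of $Q$ that maps onto it. No first occurrences change, so $g$ is still a covering. ∎

Let $B\supseteq A$ be an ordered algebra in the language of $A$. A *chart* of $B$ is a subalgebra containing $A$ that is isomorphic over $A$ to a full word. Let $\mathcal K$ be the class of those $B$ in which every finite set lies in a chart. Charts are finitely generated over $A$, so the charts of any $B\in\mathcal K$ form a directed family.

If $B\in\mathcal K$, every finite subset of $E^\circ(B)$ lies in some $D\langle r\rangle$ with $D$ a chart of $B$. Since $D\langle r\rangle\cong D[r]$ is a chart, $E^\circ(B)\in\mathcal K$. Also $A\in\mathcal K$, and $\mathcal K$ is closed under directed unions. Hence $E_\Gamma^\circ(A)\in\mathcal K$ for every $\Gamma$.

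**Lemma 6.** Let $D\subseteq D'$ be charts, and let $r$ be a tuple of points of $D$. Let $r'$ refine $r$ in $D'$. Then $D'\langle r'\rangle$ embeds into $E^\circ(D)$ by a map fixing $D\langle r\rangle$ pointwise.

*Proof.* Regard $D$ and $D'$ as full words. By Lemma 4, the inclusion is induced by a covering $f:D'\to D$. A point of $D$ is identified with the first point of its fibre. By rigidity, $f$ restricts to a covering $D'|r_j\to D|r_j$, and it sends points below $r_j$ to points below $r_j$.

By (1), $D'\langle r'\rangle$ is the sum of words $Q^j=(D'|r_j)[q^j]$ for $j\le t+1$, where the entries of $q^j$ are below $r_j$. The inclusion of $D\langle r\rangle$ is the sum of the embeddings induced by the composite coverings
$$Q^j\longrightarrow D'|r_j\longrightarrow D|r_j .$$
For $j\le t$, the greatest point of $Q^j$ is the only preimage of $r_j$.

Lemma 5 therefore embeds $Q^j$, over $D|r_j$, into some $(D|r_j)[p^j]$ with all entries of $p^j$ below $r_j$. For $j=t+1$ this last condition is vacuous. Let $r''$ be the refinement of $r$ in $D$ obtained by inserting the tuples $p^j$. By (1), the sum of these embeddings maps $D'\langle r'\rangle$ into $D\langle r''\rangle$ and fixes $D\langle r\rangle$. ∎

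## 4. Gaining a quantifier block

Let $B,C\in\mathcal K$. A *chart map* is an isomorphism over $A$ from a chart of $B$ onto a chart of $C$. Every chart map is called *$0$-good*. A chart map is *$(m+1)$-good* if every finite subset of $B$ lies in the domain of an $m$-good extension, and every finite subset of $C$ lies in the range of an $m$-good extension.

By induction, if $\theta$ is $m$-good, then $(B,b)\sim_m(C,\theta b)$ for every tuple $b$ in its domain.

**Lemma 7.** Let $\theta$ be an $m$-good chart map from $B$ to $C$ with domain $D$, and let $r$ be a tuple of points of $D$. Then the restriction of $E(\theta)$ to $D\langle r\rangle$ is an $(m+1)$-good chart map from $E^\circ(B)$ to $E^\circ(C)$.

*Proof.* We use induction on $m$. By symmetry, it suffices to extend the domain to a given finite set $X\subseteq E(B)$. Choose a finite $Y\subseteq B$ such that $X$ lies in the subalgebra of $E(B)$ generated by $Y$.

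Suppose $m=0$. Choose a chart $D'\supseteq D\cup Y$ of $B$, and a refinement $r'$ of $r$ in $D'$ with $X\subseteq D'\langle r'\rangle$. Compose the embedding $D'\langle r'\rangle\to E^\circ(D)$ of Lemma 6 with $E(\theta)$. The result is a chart map extending the given one, and it is $0$-good.

Suppose $m>0$. Extend $\theta$ to an $(m-1)$-good map $\theta'$ whose domain $D'$ contains $Y$. Choose a refinement $r'$ of $r$ in $D'$ with $X\subseteq D'\langle r'\rangle$. By induction, the restriction of $E(\theta')$ to $D'\langle r'\rangle$ is $m$-good. It extends the given map. ∎

**Proposition 8.** Let $A$ be a base.

(a) $E^\circ_m(A)\preccurlyeq_m E^\circ_{m+\Gamma}(A)$ for every $m<\omega$ and every linear order $\Gamma$.

(b) Let $\Gamma,\Gamma'$ be nonempty orders without least elements. Then every chart map from $E^\circ_\Gamma(A)$ to $E^\circ_{\Gamma'}(A)$ is $m$-good for all $m$. In particular, $E^\circ_\Gamma(A)\equiv_mE^\circ_{\Gamma'}(A)$ for all $m$.

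*Proof.* (a) Apply $E^\circ$ repeatedly to the inclusion $A\subseteq E^\circ_\Gamma(A)$. We claim that after $n$ applications, every finite subset of the smaller algebra lies in a chart on which the inclusion is $n$-good. For $n=0$, take the chart $A$. The induction step is Lemma 7. The case $n=m$ gives (a).

(b) We first show:

$(*)$ If $D$ is a chart of $E^\circ_\Gamma(A)$, then every $D[q]$ embeds over $D$ into $E^\circ_\Gamma(A)$.

Indeed, $D\subseteq E^\circ_{\Gamma_0}(A)$ for some finite $\Gamma_0\subseteq\Gamma$. Choose $i\in\Gamma$ below all of $\Gamma_0$. Then $D\langle q\rangle\subseteq E^\circ(D)\subseteq E^\circ_{\{i\}+\Gamma_0}(A)$. The same argument applies to $\Gamma'$.

Now let $\theta$ be a chart map with domain $D$, and let $D'\supseteq D$ be a chart. By Lemmas 4 and 5, $D'$ embeds over $D$ into some $D[q]$. By $(*)$ for $\Gamma'$, the map $\theta$ extends to $D[q]$, and hence to $D'$. The situation is symmetric, so the claim follows by induction on $m$. For the last assertion, use the identity on $A$. ∎

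## 5. Two effective reductions

Let $\omega^*$ be the reverse of $\omega$. For a base $A$, put $G(A)=E^\circ_{\omega^*}(A)$.

**Proposition 9.** There are computable translations of sentences, $\varphi\mapsto\varphi^E$ and $\varphi\mapsto\varphi^G$, such that
$$E(A)\models\varphi\iff A\models\varphi^E\quad\text{for every ordered algebra }A,$$
$$G(A)\models\varphi\iff A\models\varphi^G\quad\text{for every base }A.$$

*Proof.* Since $\Diamond$ is definable from $\prec$, we may replace $E(A)$ by $E^\circ(A)$. Let $B$ be $E^\circ(A)$ or $G(A)$.

*Strings.* A *letter* is a pair $(c,a)\in A\times A^n$. A *string* $u$ is a nonempty finite sequence of letters $(c_j,a_j)$ in which $c_j=0$ holds exactly for the last letter. It specifies the algebra $P_u=\bigoplus_j A|\min c_j$, which has the form $A[r]$. It also specifies the $n$-tuple $x_u$ in $P_u$ whose $j$-th component is the truncation of $a_j$. Every tuple in every $A[r]$ arises in this way.

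If $B=E^\circ(A)$, call the standard embedding $P_u\cong A\langle r\rangle\subseteq B$ *admissible*. If $B=G(A)$, call every embedding $P_u\to B$ over $A$ admissible. Such embeddings exist by $(*)$. By Proposition 8(b), they all give $x_u$ the same first-order type.

*Automata.* We use finite nondeterministic automata whose transitions are labelled by parameter-free formulas $\psi(c,a)$, evaluated in $A$. These automata are effectively closed under Boolean operations, uniformly in $A$. To see this, apply the usual constructions to the finite alphabet of truth-value vectors of the labels.

By recursion on $\varphi(x_1,\dots,x_n)$, we compute an automaton, independent of $A$, that accepts a string $u$ iff $B\models\varphi(\iota x_u)$ for admissible $\iota$. This suffices: when $\varphi$ is a sentence, acceptance of the one-letter string with $c=0$ is expressed by a sentence about $A$.

*Atomic formulas.* These can be evaluated in $P_u$, where terms are computed letter by letter. An element $e\in A$ vanishes in $A|\min c$ iff $e=0$ or $c\prec e$. The equation $t=t'$ holds iff $t(a)\mathbin\triangle t'(a)$ vanishes at every letter. The formula $t\prec t'$ holds iff there is a letter at which $t(a)$ does not vanish and $t(a)\prec t'(a)$, while both terms vanish at all earlier letters. Automata can check these conditions.

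Boolean connectives are handled by the closure properties. It remains to treat $\exists y\,\varphi(x,y)$. Take the automaton for $\varphi$, and replace each label $\psi(c,a,b)$ by $\exists b\,\psi(c,a,b)$. Call the result $M$. It accepts a string $v$ iff, under an admissible embedding, $P_v$ contains a witness for $x_v$.

*The quantifier in $E^\circ(A)$.* The refinements of a given tuple $r$ are cofinal. So a witness for $x_u$ exists iff $M$ accepts some string obtained from $u$ by inserting, before each letter $(c,a)$, finitely many letters $(c',a)$ with $c'\prec c$.

Keep the states of $M$, including its initial and accepting states. Allow a transition from $p$ to $q$ on $(c,a)$ if $M$ can pass from $p$ to $q$ on some sequence
$$(c'_1,a)\cdots(c'_l,a)(c,a),\qquad c'_1,\dots,c'_l\prec c .$$
By deleting loops, we may bound $l$ by the number of states. The condition is therefore given by a first-order formula, which we can compute.

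*The quantifier in $G(A)$.* A *cut prefix* of $u$ is a sequence
$$(c_1,a_1)\cdots(c_{j-1},a_{j-1})(c',a_j),\qquad c'\ne0,\quad c_j\not\prec c' .$$
The cut prefixes specify the truncations of $P_u$ at its points. Thus the strings $v=u^1\cdots u^l u$, with each $u^i$ a cut prefix of $u$, specify the words $P_u[q]$. In each case $x_v$ is the diagonal image of $x_u$.

We claim that a witness for $x_u$ exists iff $M$ accepts such a string $v$. If $M$ accepts $v$, then a witness exists, since an admissible embedding of $P_v$ restricts to one of $P_u$.

Conversely, identify $P_u$ with a chart, and take a chart $D'\supseteq P_u$ containing a witness. Lemmas 4 and 5 embed $D'$ over $P_u$ into some $P_u[q]=P_v$. Follow this by an admissible embedding of $P_v$. The composite is a chart map, so it preserves $\varphi$ by Proposition 8(b). Hence $M$ accepts $v$.

For states $p,p'$, let $K_{pp'}$ be the set of strings having a cut prefix that leads $M$ from $p$ to $p'$. An automaton recognizes $K_{pp'}$ by simulating $M$, guessing $j$, and quantifying over $c'$ in that transition.

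By the claim, a witness for $x_u$ exists iff there are states $p_0,\dots,p_l$ such that $p_0$ is initial, $u\in K_{p_{i-1}p_i}$ for $1\le i\le l$, and $M$ accepts $u$ from $p_l$. By deleting loops, we may take the $p_i$ distinct. The condition is then a finite union of finite intersections of recognizable conditions. ∎

## 6. Proofs of the theorems

### Shortening the gaps

Given a linear order $\Gamma$ and $m<\omega$, remove least elements from $\Gamma$ one at a time, at most $m$ times. Define
$$\Gamma^{(m)}=\begin{cases}m&\text{if all $m$ removals succeed},\\ n&\text{if $\Gamma$ is exhausted after $n<m$ removals},\\ n+\omega^*&\text{if $n<m$ removals leave a nonempty order with no least element.}\end{cases}$$
For $I=\{i_1<\dots<i_k\}\subseteq\Lambda$, write
$$\Lambda=\Gamma_0+\{i_1\}+\Gamma_1+\dots+\{i_k\}+\Gamma_k .$$
Let $\Lambda(I,m)$ be obtained by replacing each gap $\Gamma_j$ with $\Gamma_j^{(m)}$. The shape of $\Lambda(I,m)$ is found by iterating $s_\Lambda$ at most $m$ times from each of $-\infty,i_1,\dots,i_k$.

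**Proposition 10.** $F_\Lambda$ and $F_{\Lambda(I,m)}$ satisfy the same $m$-block $L_I$-sentences. The $L_I$-theory of $F_{\Lambda(I,m)}$ is decidable, uniformly in the list $\Gamma_0^{(m)},\dots,\Gamma_k^{(m)}$.

*Proof.* For every base $A$,
$$E^\circ_\Gamma(A)\equiv_m E^\circ_{\Gamma^{(m)}}(A).\tag{2}$$
In the first case of the definition of $\Gamma^{(m)}$, this is Proposition 8(a). The second case is trivial. The third follows from Proposition 8(b) and Lemma 3.

Replace the gaps one at a time. At each step the order has the form $\Theta+\Gamma+\Delta$, where $\Gamma$ is the gap, and $\Delta$ is empty or begins with an element of $I$. So $A=F_\Delta$ is a base. Apply $E_\Theta$ to (2), using Lemma 3. This shows that the replacement preserves $m$-block $L_{\Theta\cup\Delta}$-sentences, and proves the first assertion.

For the second assertion, forget the operators indexed by the copies of $\omega^*$. The resulting reduct of $F_{\Lambda(I,m)}$ is built from $\mathbf 2$ by a known finite sequence of applications of $E$ and $G$. Each $G$ is applied to $\mathbf 2$ or directly after an $E$, hence to a base. Proposition 9 translates any sentence, step by step, into a sentence about $\mathbf 2$. ∎

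**Proof of Theorem A.** Given a sentence, put it in prenex form. Let $I$ be its set of indices and $m$ its number of quantifier blocks. Compute $\omega(I,m)$ and apply Proposition 10. This decides the sentence.

For the second assertion, Proposition 8(a) gives
$$E^\circ_{[k,k+m)}(\mathbf 2)\preccurlyeq_m E^\circ_{[k,\omega)}(\mathbf 2).$$
Apply $E_k$ and Lemma 3. ∎

### Recovering the successor function

We need two observations.

First, the elements $d_i1$ are nonzero and strictly decreasing in $i$. It suffices to check this in $F_{\{i,j\}}$ for $i<j$. Let $o$ be the least point of $F_{\{j\}}$. Then the point $\omega^o+\omega^o$ lies in $d_i1\setminus d_j1$.

Second, for nonempty $\Lambda$, the algebra $F_\Lambda$ has an atom iff $\Lambda$ has a least element. If there is a least element, $F_\Lambda$ contains singletons. Otherwise, let $0\ne x\in F_I$ with $I$ finite, and choose $j$ below $I$. In $F_{\{j\}+I}$, the set $\ell^{-1}x$ is infinite and contains a singleton, so $x$ is not an atom.

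Put $d_{+\infty}1=0$, and consider the formula
$$R_i(x):\qquad x\le d_i1\ \ \&\ \ \forall z\,(x\wedge d_iz\le d_id_iz).$$

**Lemma 11.** For $i\in\Lambda$, the formula $R_i$ has a greatest solution in $F_\Lambda$ iff $s_\Lambda(i)$ is defined. In that case the greatest solution is $d_{s_\Lambda(i)}1$.

*Proof.* Let $A'=F_{\{j:j>i\}}$, with least point $o$, and take the base $A=E(A')$. Let $Z$ be the set of points of $A$ that are not least and have no immediate predecessor. The immediate successor of $\xi$ is $\xi+\omega^o$, so
$$Z=\{\xi:\ell\xi\ne o\}.$$

In a word over $A$, the operator $d_i$ acts on each block by $z\mapsto(\min z,\infty)$. Hence $R_i(x)$ holds in a word iff all labels of points of $x$ lie in $Z$. By Lemma 4, this condition is the same in all charts containing $x$. The reduct of $F_\Lambda$ to the language of $A$ is the directed union of its charts, and $R_i$ is universal. So the same condition describes $R_i$ in $F_\Lambda$.

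If $s_\Lambda(i)=+\infty$, then $A'=\mathbf 2$ and $Z=\varnothing$. If $s_\Lambda(i)=j\in\Lambda$, then $d_j1$, computed in $A'$, consists of all points except $o$. So $Z=d_j1$ in $A$. In both cases the greatest solution is as stated.

Suppose $s_\Lambda(i)$ is undefined. Then $A'$ is atomless, so $\{o\}\notin A'$. Each member of $A$ agrees on some ray with a set $\ell^{-1}a$, where $a\in A'$, and $\ell$ maps every ray onto $W_{A'}$. Thus $Z\notin A$. A greatest solution of $R_i$ would also be greatest in a chart containing it. Since $A$ contains all singletons, its last component would be $Z$. This is impossible. ∎

**Proof of Theorem B.** Consider the isomorphism types of the orders $\Gamma^{(m)}$ for a fixed $\Gamma$. They are determined by a finite amount of information: whether the removal of least elements stops, when it stops, and whether anything remains. So for fixed $I$, the shape of $\Lambda(I,m)$ is a computable function of $m$. Proposition 10 gives part 1.

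For part 2, the order and the graph and domain of $s_\Lambda$ compute the shape of $\Lambda(I,m)$ from $I$ and $m$. By Proposition 10, they compute $\mathrm{Th}(F_\Lambda)$.

Conversely, the theory computes the order, since $i<j$ iff $d_j1<d_i1$. By Lemma 11, it computes the graph and domain of $s_\Lambda$ on $\Lambda$. The behaviour of $s_\Lambda$ at $-\infty$ is a finite amount of information. ∎

**Proof of Theorem C.** Every element of $F_\Lambda$ is the value of a closed term. So the inclusion is elementary iff the two algebras satisfy the same $L_\Lambda$-sentences.

If the successor functions coincide, then $\Lambda(I,m)$ and $\Lambda'(I,m)$ are isomorphic over $I$, for all finite $I\subseteq\Lambda$ and all $m$. Proposition 10 shows that the inclusion is elementary.

Conversely, suppose it is elementary. Lemma 11 shows that the successor functions coincide on $\Lambda$. For $-\infty$ there are three cases.

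- If $\Lambda$ is empty, then $F_{\Lambda'}$ has two elements, so $\Lambda'$ is empty.
- If $\Lambda$ is nonempty and has no least element, then both algebras are atomless. So $\Lambda'$ has no least element.
- If $\Lambda$ has a least element $i$, then $0$ and $1$ are the only $u\in F_\Lambda$ with $d_iu\le u$ and $d_i\neg u\le\neg u$. An index $j<i$ in $\Lambda'$ would give a third such element, namely $d_j1$. So $i$ is least in $\Lambda'$. ∎

### The bound in Theorem A

**Proposition 12.** There is a constant $c$ such that, for every $n\ge1$, some $cn$-block $L_1$-sentence is true in $F_n$ and false in $F_\omega$.

*Proof.* Each $x\in E(A)$ agrees on some ray with $\ell^{-1}a$ for a unique $a\in A$; write $a=\pi(x)$. The map $\pi$ is a surjective Boolean homomorphism. We have $\pi(x)=\pi(y)$ iff $x$ and $y$ agree on some ray. Also, $\pi(x)\prec\pi(y)$ iff $x\cap T\prec y\cap T$ for all sufficiently small rays $T$. This is because, for $a\ne\varnothing$,
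$$\min\big((\xi,\infty)\cap\ell^{-1}a\big)=\xi+\omega^{\min a}.$$

The rays are the elements $\Diamond z$ with $z\ne0$, and $\Diamond$ is definable from $\prec$. So fixed formulas interpret the Boolean algebra $A$ with $\prec$ in the Boolean algebra $E(A)$ with $\prec$. Translating along this interpretation adds a bounded number of quantifier blocks.

Now $F_n=E_n(\mathbf 2)$ and $F_\omega=E_n(F_{[n,\omega)})$. Translate the sentence "there are exactly two elements" $n$ times, and then express $\prec$ using $d_0$. The result is true in $F_n$ and false in $F_\omega$. ∎

## References

[AB] S. N. Artemov, L. D. Beklemishev, *On propositional quantifiers in provability logic*, Notre Dame J. Formal Logic 34 (1993).

[AP] J. P. Aguilera, F. Pakhomov, *The logic of correct models*, arXiv:2402.15382.

[B] L. D. Beklemishev, *On the unification problem for GLP*, Izv. Math. 89:1 (2025); arXiv:2404.04893.

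[Bès] A. Bès, *An application of the Feferman–Vaught theorem to automata and logics for words over an infinite alphabet*, Log. Methods Comput. Sci. 4:1 (2008).

[BFJ] L. D. Beklemishev, D. Fernández-Duque, J. J. Joosten, *On provability logics with linearly ordered modalities*, Studia Logica 102 (2014); arXiv:1210.4809.

[BV] L. D. Beklemishev, A. Visser, *Problems in the logic of provability*, in Mathematical Problems from Applied Logic I, Springer, 2006.

[F] S. Feferman, *Infinitary properties, local functors, and systems of ordinal functions*, in Conference in Mathematical Logic, London '70, Springer, 1972.

[Ic] T. Icard, *A topological study of the closed fragment of GLP*, J. Logic Comput. 21 (2011).

[Ig] K. N. Ignatiev, *On strong provability predicates and the associated modal logics*, J. Symbolic Logic 58 (1993).

[P1] F. Pakhomov, *On elementary theories of GLP-algebras*, arXiv:1412.4439. Journal version: *Linear GLP-algebras and their elementary theories*, Izv. Math. 80:6 (2016).

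[P2] F. Pakhomov, *Undecidability of the elementary theory of the semilattice of GLP-words*, Sb. Math. 203:8 (2012), 1211–1229.
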